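\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\snr}{\textsf{SNR}}
\newcommand{\inr}{\textsf{INR}}
\newcommand{\Cd}{C_{det}}
\newcommand{\Cg}{C_{Gaussian}}
\newcommand{\hd}{\mathsf{h}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent{\bf #1}}

\begin{document}
\title{The Deterministic Approximation of the Gaussian Interference Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bresler and Tse proved that the two-user Gaussian interference channel and its binary deterministic model have capacity regions within 42 bits per user of each other. This paper gives a short, self-contained proof, with 3 bits in place of 42. From a code for either channel we keep just two numbers, the rates at which the transmitters leak information to the unintended receivers, and we use them as the common rates of a random code for the other channel. The argument consists of one chain-rule computation and one union bound, both shared by the two channels.
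\end{abstract}

\section{Introduction}

In the two-user Gaussian interference channel, two transmitters send independent messages to their own receivers, and each receiver hears both signals in additive Gaussian noise. The exact capacity region has resisted decades of effort, and much of what is understood about it comes from approximations. Han and Kobayashi \cite{HK81} gave the standard achievable strategy, in which each message has a common part and a private part. Etkin, Tse, and Wang \cite{ETW08} showed that this strategy comes within one bit of capacity when the private signals reach the unintended receivers at the noise level.

Bresler and Tse \cite{BT08} explained the shape of the resulting region by means of the deterministic model of \cite{ADT07}, where a gain is a shift of a bit vector and signals add modulo two. Their main theorem says that the Gaussian and deterministic capacity regions differ by at most 42 bits per user, whatever the gains. The proof deforms one channel into the other through a chain of intermediate channels, and requires entropy estimates for sums of quantized arithmetic progressions. Anand and Kumar \cite{AK11} extended this kind of comparison to larger networks, for a different deterministic model that keeps integer addition.

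The shortest earlier route to the theorem that we know of is to find both regions and compare them, a possibility already noted in \cite{BT08}. It is best carried out through the work of Telatar and Tse \cite{TT07}, which covers both the one-bit result and the deterministic capacity theorem of El Gamal and Costa \cite{EC82}; see \cite[Chapter 6]{EK11}. One proves the Han--Kobayashi bound by joint typicality, and reduces it to seven inequalities by Fourier--Motzkin elimination and a further argument that discards two extra constraints \cite{CMGE08}. One then proves seven matching single-letter outer bounds, choosing side information to suit each. Finally, the bounds are evaluated for each channel and compared.

The aim here is a proof that does without this machinery. The converses of \cite{EC82,ETW08,TT07} contain two multi-letter terms, the entropies of the two interfering signals, and the seven inequalities are the combinations in which these terms cancel. We keep the terms instead. Written as mutual informations, they are two nonnegative numbers, and they satisfy, up to a constant, the very constraints that a superposition code places on its common rates. The converse can therefore hand them directly to the code construction. Nothing has to be eliminated or single-letterized, and there is no typicality, time-sharing, quantization, or division into interference regimes. The information theory used is Fano's inequality, the chain rule, data processing, and the maximum-entropy property of the Gaussian distribution. The smaller constant is a by-product; we do not recover the one-bit result itself.

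Several ingredients are borrowed. The code is the Han--Kobayashi code in the form given in \cite{CMGE08}, with the power split of \cite{ETW08}, and its Gaussian analysis is Shannon's volume argument \cite{S49}. The side information is that of \cite{EC82,ETW08}, and the joint treatment of noisy and noiseless channels follows \cite{TT07}. Three earlier converses are close in spirit to ours. Section 4 of \cite{BT08} describes the deterministic region in terms of common and private rates. Raja, Prabhakaran, and Viswanath \cite{RPV09} match side information to error events, and avoid explicit elimination through support functions and linear programming. Liu and Goldsmith \cite{LG09} prove an outer bound for a class of Z-interference channels with a free parameter in the role of a common rate. No result of these papers is assumed below.

\section{Counting Levels at a Single Receiver}\label{sec:counting}

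This section motivates the one formula on which the proof is built. Think of a signal as a column of bits, one per level, of which receiver $k$ sees the top $n_{kl}$ from transmitter $l$. The top $n_{21}$ levels of user 1 and the top $n_{12}$ levels of user 2 are the common signals. Suppose user $i$ has rate $r_i$, and that its common signal has rate $c_i$.

Receiver 1 can be misled by a wrong message of user 1 together with some common signal of user 2. Put $a=1$ if the wrong message has the correct common signal, and $a=0$ otherwise. Put $b=1$ if the common signal of user 2 is wrong, and $b=0$ otherwise. The four cases are as follows.
\begin{center}
\begin{tabular}{c|c|c}
$(a,b)$ & rate of wrong candidates & levels on which they can be detected\\ \hline
$(0,0)$ & $r_1$ & $n_{11}$\\
$(0,1)$ & $r_1+c_2$ & $\max(n_{11},n_{12})$\\
$(1,0)$ & $r_1-c_1$ & $\max(n_{11}-n_{21},0)$\\
$(1,1)$ & $r_1-c_1+c_2$ & $\max(n_{11}-n_{21},n_{12})$
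\end{tabular}
\end{center}
One expects decoding to succeed when
$$r_1-ac_1+bc_2\le \max(n_{11}-an_{21},\,bn_{12}),\qquad a,b\in\{0,1\}.$$
We will see that on both channels, up to a constant, these conditions and their counterparts at receiver 2 are sufficient, and that every reliable code satisfies them for some $c_1,c_2$.

\section{Gaussian and Deterministic Interference Channels}\label{sec:model}

Logarithms are to base 2, and $t^+=\max(t,0)$. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$, while $k,l\in\{1,2\}$ are arbitrary. Every signal is a block of $N$ channel uses. Both channels have the form
\begin{equation}\label{e:channel}
y_i=G_{ii}x_i+G_{ij}x_j+z_i .
\end{equation}

In the \emph{Gaussian channel}, signals lie in $\C^N$, the map $G_{kl}$ is multiplication by $h_{kl}\in\C$, and $z_i\sim\mathcal{CN}(0,I_N)$. We absorb the powers into the gains, so that the constraint is $\E\|x_i\|^2\le N$, and $\snr_i=|h_{ii}|^2$, $\inr_i=|h_{ji}|^2$. Each receiver's error probability involves only its own noise, so we may take $z_1,z_2$ independent. Set $n_{kl}=\lfloor\log|h_{kl}|^2\rfloor^+$, with $n_{kl}=0$ if $h_{kl}=0$. All we need about the gains is that
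\begin{equation}\label{e:gains}
|h_{kl}|^2\le 2\cdot 2^{n_{kl}},\qquad\text{and}\qquad |h_{kl}|^2\ge 2^{n_{kl}}\ \text{ if } n_{kl}\ge1 .
\end{equation}

In the \emph{deterministic channel}, a signal at each time is a column of $q=\max n_{kl}$ bits, addition is modulo two, and $z_i=0$. The map $G_{kl}$ shifts each column down by $q-n_{kl}$ levels, so that the top $n_{kl}$ bits land on the lowest $n_{kl}$ levels and the others are lost. In the notation of \cite{BT08} this is $x\mapsto\lfloor 2^{n_{kl}}x\rfloor$, acting on binary expansions $x=0.b_1b_2\ldots$. A negative exponent would deliver no bits, just as the exponent zero does, so taking the positive part in $n_{kl}$ does not alter the channel.

A code has $M_i$ codewords for user $i$, and the messages are independent and uniform. A nonnegative pair $(r_1,r_2)$ is \emph{achievable} if, for every $\eps>0$ and all large $N$, some code has $\log M_i\ge N(r_i-\eps)$ and average error probability at most $\eps$ at each receiver. The sets of achievable pairs are denoted by $\Cg$ and $\Cd$.

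\begin{theorem}\label{t:main}
For all values of $\snr_1,\snr_2,\inr_1,\inr_2$, the regions $\Cg$ and $\Cd$ are within $3$ bits per user of each other. More precisely,
\begin{align*}
(r_1,r_2)\in\Cd&\ \Longrightarrow\ \big((r_1-3)^+,(r_2-3)^+\big)\in\Cg,\\
(r_1,r_2)\in\Cg&\ \Longrightarrow\ \big((r_1-\log5)^+,(r_2-\log 5)^+\big)\in\Cd .
\end{align*}
\end{theorem}

The next section proves two lemmas that hold for both channels and applies them to the deterministic one. The appendix applies them to the Gaussian channel, which completes the proof.

\section{Structure of the Capacity Region}\label{sec:structure}

For $a,b\in\{0,1\}$ define
$$d_i(a,b)=\max(n_{ii}-an_{ji},\,bn_{ij})\ \ge 0 .$$
Let $\Reg$ be the set of $(r_1,r_2)\in\R^2$ for which there exist $c_1,c_2\ge0$ with
\begin{equation}\label{e:region}
r_i-ac_i+bc_j\le d_i(a,b)\qquad\text{for all } i,a,b .
\end{equation}
We require neither $r_i\ge0$ nor $c_i\le r_i$. The set $\Reg$ is closed, being a projection of a polyhedron, and decreasing a coordinate keeps a point in $\Reg$.

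The first lemma extracts $c_1,c_2$ from an arbitrary code. Write
$$s_i=G_{ji}x_i+z_j,\qquad y_i^b=G_{ii}x_i+b\,G_{ij}x_j+z_i .$$
Thus $s_i$ is the interference caused by user $i$, together with the noise that accompanies it. The product $as_i$ is either $s_i$ or the constant $0$, and $y_i^b$ is the output with the interference switched on or off.

\begin{lemma}\label{l:outer}
Suppose that for every code, and all $i,a,b$,
\begin{equation}\label{e:outerHyp}
I(x_1,x_2;y_i^b\mid as_i)\le N\big(d_i(a,b)+\delta\big).
\end{equation}
Then $(r_1-\delta,r_2-\delta)\in\Reg$ for every achievable $(r_1,r_2)$.
\end{lemma}

\begin{proof}
Given a code, put
$$c_i=\tfrac1N I(x_i;s_i)\ge0 .$$
Since $(x_j,z_i)$ is independent of $(x_i,s_i)$,
$$I(x_j;y_i^b\mid x_i,as_i)=I(x_j;\,b\,G_{ij}x_j+z_i)=Nbc_j .$$
Also $I(x_i;y_i)\le I(x_i;y_i^b)$. This is an equality for $b=1$, and for $b=0$ it is data processing, because $x_j$ is independent of $(x_i,y_i^0)$. The chain rule now gives
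\begin{align*}
I(x_i;y_i)&\le I(x_i;as_i)+I(x_i;y_i^b\mid as_i)\\
&=Nac_i+I(x_1,x_2;y_i^b\mid as_i)-Nbc_j\\
&\le N\big(ac_i-bc_j+d_i(a,b)+\delta\big).
\end{align*}
So the pair with coordinates $\frac1NI(x_i;y_i)-\delta$ lies in $\Reg$. For the codes in the definition of achievability, Fano's inequality gives $\frac1N I(x_i;y_i)\ge(1-\eps)(r_i-\eps)-\frac1N$. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

The second lemma turns $c_1,c_2$ back into a code. In it, $u_i$ is a common signal, $v_i$ is a private signal, and $D$ is the set of blocks that a receiver accepts as noise.

\begin{lemma}\label{l:inner}
Let $\gamma\ge0$. Suppose that for each $N$ there are a set of blocks $D$ and random blocks $u_1,u_2,v_1,v_2$, independent of each other and of the noise, with the following properties.
\begin{enumerate}
\item Every value of $u_i+v_i$ is a permitted input (in the Gaussian case, $\|u_i+v_i\|^2\le N$).
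\item $\Prob(G_{ij}v_j+z_i\in D)\to1$ as $N\to\infty$.
\item If $(\xi,n)$ is any of the pairs $(G_{kl}u_l,\,n_{kl})$ or $(G_{ii}v_i,\,n_{ii}-n_{ji})$, then for every fixed block $w$,
$$\Prob(w-\xi\in D)\le 2^{-N(n-\gamma)} .$$
\end{enumerate}
Then $\big((r_1-\gamma)^+,(r_2-\gamma)^+\big)$ is achievable for every $(r_1,r_2)\in\Reg$.
\end{lemma}

\begin{proof}
Take $c_1,c_2$ as in \eqref{e:region}, fix $\eps>0$, and let
$$M_i=\big\lceil 2^{N(r_i-\gamma-\eps)}\big\rceil,\qquad K_i=\big\lceil 2^{Nc_i}\big\rceil .$$
Then $\log M_i\ge N((r_i-\gamma)^+-\eps)$. Draw mutually independent copies $u_i(p)$ of $u_i$ for $0\le p<K_i$, and $v_i(m)$ of $v_i$ for $0\le m<M_i$. The codeword for message $m$ is
$$x_i(m)=u_i(m\bmod K_i)+v_i(m),$$
which is permitted by property 1. Receiver $i$ looks for a pair $(m,p)$ that passes the test
\begin{equation}\label{e:test}
y_i-G_{ii}\,u_i(m\bmod K_i)-G_{ii}\,v_i(m)-G_{ij}\,u_j(p)\in D,
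\end{equation}
and outputs the $m$ of the first such pair, if there is one.

Let $m_1,m_2$ be the messages sent. By property 2, the pair $(m_i,\,m_j\bmod K_j)$ passes with probability tending to one. When it does, an error requires that some pair with $m\ne m_i$ also pass. Give such a pair the type $(a,b)$, where $a=1$ exactly when $m\equiv m_i\pmod{K_i}$, and $b=1$ exactly when $p\not\equiv m_j\pmod{K_j}$. At most $(M_i-1)/K_i$ other messages are congruent to $m_i$. By \eqref{e:region}, the number of pairs of type $(a,b)$ is therefore at most
\begin{equation}\label{e:count}
(M_i-1)K_i^{-a}K_j^{b}\le 2\cdot2^{N(r_i-ac_i+bc_j-\gamma-\eps)}\le 2\cdot 2^{N(d_i(a,b)-\gamma-\eps)} .
\end{equation}

Fix a pair of type $(a,b)$. If $a=0$, the block $u_i(m\bmod K_i)$ was not transmitted, and so it is independent of everything else in \eqref{e:test}. If $a=1$, the same is true of $v_i(m)$. Conditioning on everything else and using property 3, we find that the pair passes with probability at most $2^{-N(n_{ii}-an_{ji}-\gamma)}$. It also passes with probability at most $2^{-N(bn_{ij}-\gamma)}$: for $b=1$ apply the same reasoning to $u_j(p)$, and for $b=0$ the bound is at least one. The smaller of the two bounds is $2^{-N(d_i(a,b)-\gamma)}$.

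Multiplying by \eqref{e:count} and summing over the four types, the probability that some wrong message passes is at most $8\cdot2^{-N\eps}$. Hence the sum of the two receivers' error probabilities, averaged over codebooks, tends to zero. Some choice of codebooks does at least as well as the average.
\end{proof}

For the deterministic channel, neither lemma loses anything.

\begin{lemma}\label{l:det}
The deterministic channel satisfies the hypotheses of Lemmas~\ref{l:outer} and~\ref{l:inner} with $\delta=\gamma=0$. Hence $\Cd\subseteq\Reg$, and $(r_1^+,r_2^+)\in\Cd$ whenever $(r_1,r_2)\in\Reg$.
\end{lemma}

\begin{proof}
The signal $as_i$ reveals the top $an_{ji}$ levels of $x_i$. The remaining levels of $x_i$ affect only the lowest $(n_{ii}-an_{ji})^+$ levels of $y_i^b$, and $x_j$ affects only the lowest $bn_{ij}$. Thus $H(y_i^b\mid as_i)\le Nd_i(a,b)$, which gives \eqref{e:outerHyp} with $\delta=0$.

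For Lemma~\ref{l:inner}, let $D=\{0\}$, let $u_i$ be uniform on all blocks, and let $v_i$ be uniform on the blocks whose top $n_{ji}$ levels are zero. Every input is permitted, and $G_{ij}v_j=0$, so properties 1 and 2 hold. Property 3 holds because $G_{kl}u_l$ is uniform on $2^{Nn_{kl}}$ values and $G_{ii}v_i$ is uniform on $2^{N(n_{ii}-n_{ji})^+}$ values.
\end{proof}

\section{Examples}\label{sec:examples}

The examples in this section are not needed for the proof. They show how familiar facts can be read from \eqref{e:region}.

Take the symmetric deterministic channel, with $n_{11}=n_{22}=n$ and $n_{12}=n_{21}=\alpha n$, and let $r_1=r_2=r$. Averaging the constraints of the two users shows that we may take $c_1=c_2=c$. The constraints become
$$r\le n,\quad r\le n\max(1-\alpha,\alpha),\quad r+c\le n\max(1,\alpha),\quad r-c\le n(1-\alpha)^+ .$$
The last two balance at $c=\alpha n/2$, so the symmetric capacity is
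$$n\cdot\min\big\{1,\ \max(1-\alpha,\alpha),\ \max(1,\alpha)-\alpha/2\big\}.$$
This is the W-shaped curve of \cite{ETW08}. At $\alpha=3/4$, for instance, it gives $r=5n/8$ with $c=3n/8$, in agreement with \cite{BT08}.

The usual outer bounds are sums of the constraints \eqref{e:region} in which $c_1$ and $c_2$ cancel. Adding types $(0,1)$ and $(1,0)$ for user 1 to type $(1,1)$ for user 2 gives
$$2r_1+r_2\le\max(n_{11},n_{12})+(n_{11}-n_{21})^++\max(n_{22}-n_{12},n_{21}).$$

Finally, let the cross gains vanish and let both signal-to-noise ratios increase to $2$ from below. Then $\Cd=\{(0,0)\}$, while each Gaussian link has capacity approaching $\log3$. The best possible constant in Theorem~\ref{t:main} therefore lies between $\log 3$ and $3$.

\appendix
\section*{Appendix: Proof of the Approximation Theorem}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A\arabic{subsection}}

It remains to check the hypotheses of Lemmas~\ref{l:outer} and~\ref{l:inner} for the Gaussian channel. Each check yields one direction of Theorem~\ref{t:main}. The real-valued channel is treated at the end.

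\subsection{$\Cd\subseteq\Cg+(3,3)$}\label{a:inner}

Since $\Cd\subseteq\Reg$ by Lemma~\ref{l:det}, it is enough to verify the three properties of Lemma~\ref{l:inner} with $\gamma=3$. Let $B$ be the ball of radius $\sqrt N$ about the origin in $\C^N$. Take
$$u_i\ \text{uniform on}\ \tfrac12B,\qquad v_i\ \text{uniform on}\ \tfrac12\,2^{-n_{ji}/2}B,\qquad D=\sqrt2\,B .$$

\step{Step 1: Power constraint.} Both $u_i$ and $v_i$ lie in $\frac12B$, so their sum lies in $B$.

\step{Step 2: Private interference passes as noise.} By \eqref{e:gains}, the vector $t=h_{ij}v_j$ has $\|t\|^2\le N/2$. Given $t$, the variable $\|t+z_i\|^2$ has mean $N+\|t\|^2\le 3N/2$ and variance $N+2\|t\|^2\le2N$. By Chebyshev's inequality, it exceeds $2N$ with probability at most $8/N$.

\step{Step 3: Comparison of volumes (lose 3 bits).} Let $(\xi,n)$ be one of the pairs in property 3. If $n\le0$ there is nothing to prove. If $n\ge1$, the lower bound in \eqref{e:gains} applies to the gain in $\xi$, and shows that $\xi$ is uniform on a ball $\rho B$ with $\rho^2\ge2^n/4$. As the real dimension is $2N$,
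$$\Prob(w-\xi\in D)\le\frac{\operatorname{vol}(\sqrt2B)}{\operatorname{vol}(\rho B)}=\Big(\frac{2}{\rho^2}\Big)^N\le2^{-N(n-3)} .$$
The first implication of Theorem~\ref{t:main} follows.

\subsection{$\Cg\subseteq\Cd+(\log5,\log5)$}\label{a:outer}

We verify \eqref{e:outerHyp} with $\delta=\log5$. Writing $\hd$ for differential entropy, and using the independence of $z_i$ from $(x_1,x_2,s_i)$, we have
\begin{equation}\label{e:diff}
I(x_1,x_2;y_i^b\mid as_i)=\hd(y_i^b\mid as_i)-N\log\pi e .
\end{equation}

\step{Step 1: Subtract the side information.} Define
$$t=\begin{cases} h_{ii}x_i&\text{if } an_{ji}=0,\\[1mm]
h_{ii}x_i-\dfrac{h_{ii}}{h_{ji}}\,s_i=-\dfrac{h_{ii}}{h_{ji}}\,z_j&\text{if } an_{ji}\ge1 .\end{cases}$$
In both cases $t$ is independent of $(x_j,z_i)$, and \eqref{e:gains} gives $\E\|t\|^2\le 2N\cdot2^{n_{ii}-an_{ji}}$. Moreover, $t$ differs from $h_{ii}x_i$ by a function of $as_i$. Subtracting that function and then dropping the conditioning,
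$$\hd(y_i^b\mid as_i)\le\hd(t+b\,h_{ij}x_j+z_i).$$

\step{Step 2: Bound the variance (lose $\log 5$ bits).} The three summands on the right are independent, so the covariance matrix of their sum has trace at most
$$N\big(2\cdot2^{n_{ii}-an_{ji}}+2\cdot2^{bn_{ij}}+1\big)\le5N\cdot2^{d_i(a,b)} .$$
A random vector in $\C^N$ whose covariance has trace at most $N\sigma^2$ has differential entropy at most $N\log(\pi e\sigma^2)$. Hence \eqref{e:diff} is at most $N(d_i(a,b)+\log5)$, as required.

If $(r_1,r_2)\in\Cg$, Lemma~\ref{l:outer} now places $(r_1-\log5,r_2-\log5)$ in $\Reg$, and Lemma~\ref{l:det} places its positive part in $\Cd$. Since $\log5<3$, Theorem~\ref{t:main} is proved. \qed

\subsection{Real Gaussian IC}

Bresler and Tse also treat real gains, real inputs, and $\mathcal N(0,1)$ noise, with a gap of 18.6 bits. Only the constants in the argument above change.

\begin{theorem}\label{t:real}
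The capacity region of the real Gaussian interference channel is within $2$ bits per user of that of the deterministic channel with $n_{kl}=\lfloor\frac12\log h_{kl}^2\rfloor^+$.
\end{theorem}

\begin{proof}
Section~\ref{sec:structure} applies as it stands. In place of \eqref{e:gains} we have $h_{kl}^2\le4\cdot4^{n_{kl}}$, and $h_{kl}^2\ge4^{n_{kl}}$ if $n_{kl}\ge1$.

In Section~\ref{a:inner}, let $B$ be the ball of radius $\sqrt N$ in $\R^N$. Take $u_i$ uniform on $\frac12B$, $v_i$ uniform on $\frac12 2^{-n_{ji}}B$, and $D=2B$. Now $\|t\|^2\le N$, so given $t$ the variable $\|t+z_i\|^2$ has mean at most $2N$ and variance $2N+4\|t\|^2\le6N$. It exceeds $4N$ with probability at most $3/(2N)$. In Step 3 we have $\rho\ge2^n/2$, and the ratio of volumes is $(2/\rho)^N\le2^{-N(n-2)}$. Thus $\gamma=2$.

In Section~\ref{a:outer}, the trace is at most $(4+4+1)N\cdot4^{d_i(a,b)}$. The entropy bound is $\frac N2\log(2\pi e\sigma^2)$, and the noise has entropy $\frac N2\log 2\pi e$. Thus $\delta=\log3<2$.
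\end{proof}

\begin{remark}
The argument never maps a codeword of one channel to a codeword of the other. Only the rates and the numbers $c_1,c_2$ are carried across. This is why carries, phases, and the arithmetic of the gains play no part.
\end{remark}

\end{document}
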